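# Tip selection in biharmonic growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Canessa placed the transition of biharmonic growth at $r_\ell\approx L/e^{1/2}$ by a radially symmetric continuum estimate. Here the full nonlinear moving-boundary problem is analysed for a circular front carrying a small analytic perturbation of amplitude $\epsilon$. We prove that growth ceases to be uniform at $1-r_\ell/L\sim c\,\epsilon^{1/3}$, with an explicit constant $c$. For generic perturbations the growth probability then concentrates on tips whose directions are computed from the initial front, with a universal density proportional to $(1+\xi^2)^{-2/3}$. At a distance of order $\epsilon L$ from the wall, these tips reach a slope independent of $\epsilon$. For the growth rule $|\nabla^2u|^\eta$, concentration and steepening occur for every $\eta>1/2$. For $\eta\le1/2$, and for Laplacian growth, they are absent down to exponentially small distances from the wall.

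PACS numbers: 68.70.+w, 47.54.-r, 02.30.Jr

## 1 Introduction

Many patterns formed far from equilibrium are modelled by letting a boundary advance in response to a field around it. Diffusion-limited aggregation [1], the dielectric breakdown model [2] and screened Poisson growth [3] all use fields obeying second-order equations. Wang and Canessa [4] used instead the biharmonic equation

$$\nabla^4u=0. \tag{1}$$

Their simulations showed a transition from dense to multibranched growth, which they did not find for Laplacian growth. From radial solutions of Eq. (1) in a cell of radius $L$, they estimated the transition point as $r_\ell\approx L/e^{1/2}$.

Later simulations considered other seeds and the rule $|\nabla^2u|^\eta$ [5]. Levermann and Procaccia [6] grew related elastic patterns in an unbounded medium by iterated conformal maps. With time reversed, the rule $|\nabla^2u|$ also describes erosion by a Stokes flow [7]. For Laplacian fields, the linear instability of a front [8] and the influence of an outer electrode [9] are classical. To our knowledge, however, the biharmonic transition has never been derived from the growth equations.

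In what follows we derive a transition in the continuous limit, locate it, and determine the pattern it selects. The difficulty is that the problem is ill posed, while the front must be followed until its perturbation is much larger than its distance to the wall. We use the abstract Cauchy–Kovalevskaya theorem [10], as Caflisch and Orellana did for slightly perturbed vortex sheets [11], and iterate it over a sequence of shrinking gaps. The resulting tip shape is familiar from quenching in semilinear heat equations [12].

## 2 The continuous model

We measure lengths in units of $L$ and put $x=\log(1/r)$. The wall is $x=0$ and the front is $x=h(\theta,t)$. We call $h$ the gap and $h_\theta$ the slope. With the four boundary conditions of Ref. [4], Eq. (1) reads

$$[(\partial_x+2)^2+\partial_\theta^2][\partial_x^2+\partial_\theta^2]u=0,\qquad (u,u_x)|_{x=0}=(1,0),\qquad (u,u_x)|_{x=h}=(0,0). \tag{2}$$

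The front moves with normal velocity $V=|\nabla^2u|^\eta$, where $\eta>0$. The growth probability is $V$ times arc length, normalized. Both lattice rules of Ref. [4] formally give $\eta=1$, because $u$ one mesh away from the front is proportional to $\nabla^2u$.

For comparison we also treat a harmonic $u$, equal to 1 on the wall and 0 on the front, with $V=|\nabla u|^\eta$. Put $p=2$ in the biharmonic case, $p=1$ in the harmonic case, and

$$q=1+p\eta .$$

Thus $q=3$ for the model of Ref. [4] and $q=2$ for ordinary Laplacian growth. Let $B=\partial_x^pu$ on the front. Differentiating the boundary conditions along the front gives, in both cases,

$$-h_t=e^{qh}(1+h_\theta^2)^{q/2}|B|^\eta . \tag{3}$$

For a concentric biharmonic front, $e^x(u-1)$ is a combination of $x\sinh x$ and $x\cosh x-\sinh x$. Then $B$ equals

$$B_0(h)=\frac{2h-1+e^{-2h}}{\sinh^2h-h^2}=\frac{6}{h^2}(1+O(h)). \tag{4}$$

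In the harmonic case $B_0=-1/h$.

Define $G$ by $G(0)=0$ and $G'\propto e^{-qh}|B_0|^{-\eta}$, normalized so that the analytic function $G(h)/h^q$ equals 1 at $h=0$. After a constant rescaling of time, $g=G(h)$ obeys

$$g_t=-1+\mathcal N[h],\qquad \mathcal N[h]=1-(1+h_\theta^2)^{q/2}\,\bigl|B/B_0(h)\bigr|^\eta . \tag{5}$$

To estimate $\mathcal N$ we use norms adapted to a local length $w(\theta)>0$. For periodic $f$, let

$$\|f\|_w=\sum_{n=0}^3\sup w^n|f^{(n)}|+\sup_{\theta\ne\theta'}\min\{w(\theta),w(\theta')\}^{7/2}\,\frac{|f'''(\theta)-f'''(\theta')|}{|\theta-\theta'|^{1/2}} .$$

This norm can only decrease when $w$ decreases. If $\|w'\|_w\le1$, it is uniformly equivalent to the $C^{3,1/2}$ norm in the variable $z=\int d\theta/w$.

For $f$ holomorphic in $|\mathrm{Im}\,\theta|<\sigma$, put $\|f\|_{w,\sigma}=\sup_{|\tau|<\sigma}\|f(\cdot+i\tau)\|_w$. If real shifts of size $d$ change $w$ by at most a factor 2, Cauchy's formula gives

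$$\|f^{(n)}\|_{w,\sigma-d}\le C_n\,d^{-n}\|f\|_{w,\sigma}. \tag{6}$$

**Lemma.** *There are $\mu_0,C>0$ with the following property. Suppose that $w$ is smooth and either*

*(i) $\sup w+\|w'\|_w\le\mu_0$, or*

*(ii) $w$ is a constant in a fixed compact subset of $(0,\infty)$, on which $\mu_0$ and $C$ may then depend.*

*Then $\mathcal N$ extends holomorphically to smooth complex periodic $h$ with $\sup|h/w-1|<\mu_0$ and $\|h'\|_w<\mu_0$, and*

$$\|\mathcal N[h]\|_w\le C\|h'\|_w . \tag{7}$$

*Proof.* Take $p=2$ and write $\mu=\|h'\|_w$. Put $y=x/h$ and $u=U(z,y)$, and let $|\cdot|_n$ be the $C^{n,1/2}$ norm on $\mathbb R\times[0,1]$. The derivatives $\partial_x$ and $\partial_\theta$ become the commuting operators

$$h^{-1}\partial_y,\qquad D=w^{-1}(\partial_z-ay\partial_y),\qquad\text{where } a=wh'/h .$$

We have $|a|_3\le C\mu$ and $|h/w-1|_4\le C\mu_0$.

Multiplying Eq. (2) by $h^4$ gives an equation $\mathcal LU=0$ that makes sense for complex $h$. The coefficients of $\mathcal L$ and of $w\mathcal Lw^{-1}$ are polynomials in $y$. In the norm $|\cdot|_0$, they differ by $O(\mu_0)$ from those of a model operator. This is $(\partial_y^2+\partial_z^2)^2$ in case (i), and the operator of a concentric annulus in case (ii).

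The model Dirichlet problems are uniquely solvable in $C^{4,1/2}$, with uniform bounds. In case (i), uniformity in the period follows from Poincaré's inequality across the strip. It allows a weight $1/\cosh c(z-z_0)$, with small $c$, in the energy estimate. This bounds the $H^2$ norm on each unit square, and local Schauder estimates [13] then apply.

A Neumann series gives the same solvability for $\mathcal L$ and $w\mathcal Lw^{-1}$. Thus $U$ depends holomorphically on $h$, and $|U|_4\le C$. By elliptic regularity, $U$ is smooth.

Let $U^0(y;h)$ be the concentric solution evaluated at the local gap. It is holomorphic in $h$, including at $h=0$, where it equals $1-3y^2+2y^3$. In $\mathcal LU^0$ the terms without $D$ cancel, and all the others contain

$$wDU^0=a(h\partial_h-y\partial_y)U^0 .$$

Hence $|\mathcal LU^0|_0\le C\mu$ and $|U-U^0|_4\le C\mu$. Since $B/B_0=U_{yy}/U^0_{yy}$ at $y=1$, we obtain $|B/B_0-1|_2\le C\mu$.

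One more derivative is needed. Put $J=|U_y|_4$ and $Z=wDU=U_z-ayU_y$. Then $w\mathcal Lw^{-1}Z=0$. The Dirichlet data of $Z$ vanish, except that $Z_y=-aU_{yy}$ at $y=1$. Therefore $|Z|_4\le C\mu J$, and

$$|U_{zy}|_3=|Z_y+a(yU_y)_y|_3\le C\mu J .$$

The equation $\partial_y\mathcal LU=0$ expresses $\partial_y^5U$ through third derivatives of $U_{zy}$ and derivatives of $U$ of order at most four. So $J\le C+C\mu J$, and $J\le C$ for small $\mu_0$. It follows that $|\partial_zU_{yy}|_2\le C\mu$, and the same holds for $U^0$. Thus $|B/B_0-1|_3\le C\mu$.

The modulus in Eq. (5) can now be dropped, and Eq. (7) follows. Holomorphy in the weaker norm and boundedness in the stronger one give holomorphy in the stronger one.

For $p=1$, second-order Schauder estimates give $|U-U^0|_4\le C\mu$ in the same way, which already suffices. ∎

Since $\mathcal N$ commutes with translations, the Lemma can be applied on each horizontal line of a strip. If $h$ is holomorphic there, so is $\mathcal N[h]$.

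We shall also use Nishida's theorem [10], in the following rescaled form. Let $X_\sigma$, $\sigma_-\le\sigma\le\sigma_+$, be a decreasing scale of Banach spaces whose norms increase with $\sigma$. For all $\sigma'<\sigma$, let $F(t,f)\in X_{\sigma'}$ be continuous for $0\le t\le T$ and $\|f\|_\sigma<\varrho$, with

$$\|F(t,f)-F(t,\tilde f)\|_{\sigma'}\le\frac{A\|f-\tilde f\|_\sigma}{\sigma-\sigma'},\qquad \|F(t,0)\|_{\sigma'}\le\frac{A\varrho}{\sigma_+-\sigma'} .$$

Then $f_t=F(t,f)$, $f(0)=0$, has a unique solution with $\|f(t)\|_\sigma<\varrho$ for $t\le\min\{T,\,c(\sigma_+-\sigma)/A\}$. The constant $c>0$ is absolute.

## 3 Results and discussion

We begin with concentric biharmonic growth. On the front $\nabla^2u=e^{2h}B_0$, whose logarithmic derivative in $h$ is

$$\frac{4h}{2h-1+e^{-2h}}-\frac{(\sinh^2h-h^2)'}{\sinh^2h-h^2}.$$

The second fraction exceeds $4/h$, by its power series. The first is less than $4/h$ for $h\le1$, because

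$$(2h-1+e^{-2h})/h^2=4\int_0^1(1-y)e^{-2hy}\,dy$$

is decreasing and exceeds 1 at $h=1$. So the velocity increases strictly with the radius on $L/e\le r<L$, and has no minimum near $L/e^{1/2}$.

That radius has a different meaning. The relation used in Ref. [4] is equivalent to $\nabla^2u(r_\ell)=0$ for the field $u=r^2(1-2\log r)$ of a point seed. It locates the nodal circle of the initial potential.

**Amplification of the modes.** Perturb a constant gap by $\rho e^{im\theta}$, and the concentric field $u_0$ by $\chi(x)e^{im\theta}$. To first order,

$$\chi(0)=\chi'(0)=\chi(h)=0,\qquad \chi'(h)=-\rho B_0 .$$

The solutions satisfying the two conditions at the wall are spanned by

$$e^{-x}\psi(x)\quad\text{and}\quad e^{-x}\int_0^x\psi,\qquad\text{where } \psi=m^{-1}\sinh mx\,\sinh x .$$

Their Wronskian is

$$W_m=e^{-2x}\,\frac{\sinh^2mx-m^2\sinh^2x}{m^2(m^2-1)},$$

with limits understood at $m=0,\pm1$.

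Since $\chi(h)=0$, we have $\chi''/\chi'=W_m'/W_m$ at $x=h$. The variation of $B$ is therefore $\rho\,(u_0'''-B_0W_m'/W_m)$. The variation of $B_0$ is the same expression with $m=0$. Hence $\mathcal N=\eta\rho\,(E_m'/E_m)\,e^{im\theta}$ to first order, where

$$E_m(h)=\frac{W_m}{W_0}=\frac{\sinh^2mh-m^2\sinh^2h}{m^2(m^2-1)(\sinh^2h-h^2)} . \tag{8}$$

For a harmonic field, $\chi\propto\sinh mx$ and $\chi(h)=-\rho B_0$ give $E_m=\sinh(mh)/(mh)$ instead. As $h_t=-1/G'(h)$, the linearization of Eq. (5) integrates exactly:

$$\hat g_m\,E_m(h)^\eta=\text{const}\qquad(m\neq0). \tag{9}$$

Expanding in $h$ shows that Eq. (8) is an average of the numbers $1+m^2+\dots+m^{2n-4}$, $n\ge2$, with weights $(2h)^{2n}/(2n)!$. In both models, therefore, $E_m\ge1$ and $E_m(0)=1$.

**The nonlinear evolution.** Take the initial front $h=h_0-\epsilon\phi(\theta)$, with any $h_0>0$. Define the *selection function*

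$$\Psi(\theta)=G'(h_0)\sum_m E_m(h_0)^\eta\,\hat\phi_m\,e^{im\theta}. \tag{10}$$

Let $b(t)=\min_\theta h$, so that the outermost radius is $Le^{-b}$, and put

$$\nu=\omega=(\epsilon b^{2-q})^{1/2}\quad(q>2),\qquad\qquad \nu=\epsilon^{1/q},\quad\omega=\nu\log(1/b)\quad(q\le2).$$

**Theorem 1.** *Let $\phi$ be real, $2\pi$-periodic and holomorphic in $|\mathrm{Im}\,\theta|<\sigma_0$, with $\sigma_0>(q-1)h_0$. There are $\omega_0,C>0$ such that, for all small $\epsilon$, a unique analytic solution exists until $b$ has decreased to the value at which $\omega=\omega_0$. Throughout this time,*

$$|h_\theta|+|g_t+1|\le C\nu,\qquad |g_{\theta\theta}|\le C\epsilon, \tag{11}$$

$$\delta:=\max_\theta|g_{\theta\theta}/\epsilon+\Psi''|\le C\omega+o(1). \tag{12}$$

*Here $o(1)$ tends to zero when $\epsilon$ and $b$ both do, at any relative rate.*

The final gap is of order $\epsilon^{1/(q-2)}$ for $q>2$, and equals $\exp(-\omega_0\epsilon^{-1/q})$ for $q\le2$.

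*Proof. Step 1: reaching a small fixed gap.* Let $\bar h(t)$ be the concentric solution starting from $h_0$. Fix a small $\beta>0$, and let $\bar h(t_1)=\beta$. Constants in this step may depend on $\beta$.

Use the spaces $X_\sigma$ with norm $\|f\|_{1,\sigma}+\|f'\|_{1,\sigma}$. By case (ii) of the Lemma, $f=g-G(\bar h)$ solves the linearized equation with a remainder $Q(t,f)$. By holomorphy and Eq. (6),

$$\|Q(t,f)-Q(t,\tilde f)\|_{X_{\sigma'}}\le\frac{C(\|f\|_{X_\sigma}+\|\tilde f\|_{X_\sigma})}{\sigma-\sigma'}\,\|f-\tilde f\|_{X_\sigma}.$$

By Eq. (9), the linear propagator $S(t)$ is the Fourier multiplier

$$\bigl(E_m(h_0)/E_m(\bar h)\bigr)^\eta=c(t)\,e^{|m|d}\bigl(1+O(e^{-|m|\beta})\bigr),\qquad d=(q-1)(h_0-\bar h).$$

The factor $e^{|m|d}$ shifts the positive and negative frequency parts by $\mp id$. The projections onto these parts are bounded in Hölder norms, by Privalov's theorem. The last factor and its reciprocal differ from 1 by summable sequences. So $S(t):X_\sigma\to X_{\sigma-d}$ is an isomorphism for $\sigma>d$, with uniform bounds.

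Choose $(q-1)h_0<\sigma_-<\sigma_+<\sigma_0$. The function $S^{-1}f-f(0)$ has time derivative $S^{-1}Q(t,f)$. Nishida's theorem applies to it with $\varrho=\epsilon$ and $A=C\epsilon$. For small $\epsilon$ the solution thus exists up to $t_1$, and integrating in time gives $S^{-1}f-f(0)=O(\epsilon^2)$ in $X_{\sigma_-}$.

Since $f(0)=-\epsilon G'(h_0)\phi+O(\epsilon^2)$, we obtain

$$f(t_1)=-\epsilon\sum_mE_m(\beta)^{-\eta}\,\hat\Psi_m e^{im\theta}+O(\epsilon^2)\quad\text{in }X_{\sigma_*},\qquad\sigma_*=\sigma_--(q-1)h_0 . \tag{13}$$

By dominated convergence, the sum tends to $\Psi$ in $X_{\sigma_*}$ as $\beta\to0$.

*Step 2: the induction hypothesis.* From now on, constants do not depend on $\beta$. We construct times $t_1<t_2<\cdots$. At time $t_j$, let $w$ be the real gap, $b=b_j=\min w$ and $g_j=g(\cdot,t_j)$. Put

$$\mu=\min\{\epsilon b^{1-q},\nu\},\qquad \sigma=\sigma(b)=\min\{b^{1/4},\,c_1(b^q/\epsilon)^{1/2}\},\qquad \delta_j=\|g_j''/\epsilon+\Psi''\|_{w,\sigma},$$

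where $c_1\le1$ is fixed below. Take $(2\beta)^{1/4}<\sigma_*$, and assume that $w\le2\beta$, $\delta_j\le1$ and $\nu$ is small.

Then $\|g_j''\|_{w,\sigma}\le C\epsilon$. On the real axis $g_j$ is periodic and positive, so $|g_j'|\le C\epsilon$ and $|g_j'|^2\le C\epsilon g_j$. For real $\theta$ and complex $|\zeta|<\sigma$, it follows that

$$|g_j'(\theta+\zeta)|\le C\min\{\epsilon,(\epsilon w^q)^{1/2}\},\qquad |g_j(\theta+\zeta)-g_j(\theta)|\le Cc_1w^q,$$

with $w=w(\theta)$. Fix $c_1$ so small that $h=G^{-1}(g_j)$ satisfies $|h(\theta+\zeta)/w(\theta)-1|\le\mu_0/4$. In particular, Eq. (6) applies for $d<\sigma$.

The quantities $w^{1-q+n}|g_j^{(n+1)}|$ are at most $C\min\{\epsilon w^{1-q},(\epsilon w^{2-q})^{1/2}\}$ for $n=0$, and at most $C\epsilon w^{2-q}$ for $1\le n\le4$. Both bounds are at most $C\mu$ when $b\le w\le1$. For $q>2$ this follows from monotonicity in $w$. For $q\le2$, treat $w\ge\epsilon^{1/q}$ and $w\le\epsilon^{1/q}$ separately.

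Differentiating $h'=g_j'/G'(h)$ four times now gives

$$\|h'\|_{w,\sigma}\le C\mu . \tag{14}$$

On the real axis, this also shows that $w$ satisfies case (i) of the Lemma.

*Step 3: advancing the front.* For $f=g-g_j$, use the norms

$$N_\tau(f)=b^{-q}\bigl(\|f\|_{w,\tau}+b\|f'\|_{w,\tau}\bigr),\qquad \sigma-b\le\tau\le\sigma .$$

The ratio $b/\sigma=\max\{b^{3/4},(\epsilon b^{2-q})^{1/2}/c_1\}$ is as small as we wish.

Because $w\ge b$, the calculation leading to Eq. (14) also applies to $h=G^{-1}(g_j+f)$ when $N_\tau(f)$ is below a fixed small constant. It gives $\|h'\|_{w,\tau}\le C(\mu+N_\tau(f))$. The Lemma then yields

$$\|\mathcal N\|_{w,\tau}\le C(\mu+N_\tau(f)).$$

Being holomorphic and bounded, $\mathcal N$ is Lipschitz between these norms on the ball of half the radius. Moreover, Eq. (6) gives

$$N_{\tau'}(\cdot)\le Cb^{1-q}\|\cdot\|_{w,\tau}/(\tau-\tau').$$

Apply Nishida's theorem to $\tilde f=f+(t-t_j)$, which satisfies $\tilde f_t=\mathcal N$. The spatial constant $t-t_j$ does not affect $f'$. If $t-t_j\le c_2b^q$ with $c_2$ small, it changes $h/w$ by only $O(c_2)$, so the bounds above hold with $N_\tau(\tilde f)$ in place of $N_\tau(f)$.

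With $\varrho=\mu$ and $A=Cb^{1-q}$, we obtain a solution up to $t_{j+1}=t_j+c_2b^q$, for a fixed small $c_2$. It satisfies

$$\|\tilde f\|_{w,\sigma-b}\le\mu b^q,\qquad |h_\theta|+|g_t+1|\le C\mu\le\tfrac12 .$$

Thus the gap decreases pointwise, and $b_j/2\le b_{j+1}\le(1-c)b_j$. It follows that $\sigma(b_{j+1})\le(1-2c_3)\sigma$ for a fixed $c_3>0$. We may assume $b\le c_3\sigma$. Equation (6) with $d=c_3\sigma$ then gives, throughout the step,

$$\|f''\|_{w,\sigma(b_{j+1})}\le C\mu b^q/\sigma^2\le C\epsilon\,(b^{1/2}+\nu).$$

Since the weights decrease,

$$\delta_{j+1}\le\delta_j+C\bigl(b_j^{1/2}+\nu(b_j)\bigr). \tag{15}$$

*Step 4: summation.* The $b_j$ decrease geometrically. For $q>2$ the $\nu(b_j)$ increase geometrically. For $q\le2$ they are constant, and $j\le C\log(1/b_j)$. In either case Eq. (15) gives

$$\delta_{j+1}\le\delta_1+C\beta^{1/2}+C\omega(b_j).$$

By Eq. (13), the sum $\delta_1+C\beta^{1/2}$ is arbitrarily small if we choose first $\beta$ and then $\epsilon$ small. The induction therefore continues while $\omega\le\omega_0$, and it proves Eqs. (11) and (12).

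Uniqueness in Nishida's theorem shows that the solution is real, has the symmetries of $\phi$, and does not depend on $\beta$. ∎

**The transition.** We can now read off the pattern. Suppose $\phi$ is nonconstant, and let $\Psi_+$ and $\Psi_-$ be the maximum and minimum of $\Psi$.

For statements about tips, assume that $\Psi_+$ is attained at $k$ points, all equivalent under symmetries of $\phi$, and that $\kappa=-\Psi''>0$ there. This holds generically with $k=1$, and also for $\phi=\cos k\theta$. Around a minimum $\theta_*$ of the gap, write

$$\theta=\theta_*+\lambda\xi,\qquad\lambda=(2b^q/\kappa\epsilon)^{1/2}.$$

**Theorem 2.** *The following hold as $\epsilon\to0$.*

*(a) Fix $\Lambda>1$. Let $r_\ell$ be the outermost radius when the largest normal velocity first equals $\Lambda$ times the smallest. Then*

$$1-\frac{r_\ell}{L}=\left[\frac{\epsilon\,(\Psi_+-\Psi_-)}{\Lambda^{q/(q-1)}-1}\right]^{1/q}(1+o(1)). \tag{16}$$

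*(b) Let $q>2$ and $\epsilon^{1/(q-2)}\ll b\ll\epsilon^{1/q}$. Then $h/b\to(1+\xi^2)^{1/q}$ locally uniformly. Each tip receives probability $1/k$, and its distribution in $\xi$ converges in total variation to the normalized density proportional to*

$$(1+\xi^2)^{1/q-1}. \tag{17}$$

*(c) Let $q>2$ and fix a sufficiently small $s>0$. The largest slope reaches $s$, and it first does so when*

$$b^{q-2}=\frac{\alpha_q\kappa\epsilon}{s^2}\,\bigl(1+O(s)+o(1)\bigr),\qquad \alpha_q=\frac{2}{q(q-2)}\left(\frac{q-2}{2q-2}\right)^{2-2/q}. \tag{18}$$

*(d) Let $q\le2$. The slope remains $O(\epsilon^{1/q})$ for all $b\ge\exp(-\omega_0\epsilon^{-1/q})$. If also $b\ll\epsilon^{1/q}$, the probability of every bounded window in $\xi$ tends to zero.*

*Proof.* Integrating Eq. (12) twice and using periodicity gives

$$g=G(b)+\epsilon(\Psi_+-\Psi)+O(\epsilon\delta). \tag{19}$$

By Eq. (11), $|h_t|=(1+O(\nu))/G'(h)$. For small gaps, both the velocity and the probability density in $\theta$ are therefore proportional to $h^{1-q}(1+O(\nu+h))$.

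While $b\gg\epsilon^{1/q}$, the velocity ratio tends to 1, because $g$ oscillates by only $O(\epsilon)$. When $b$ is of order $\epsilon^{1/q}$, we have $\delta\to0$. Equation (19) then gives the ratio

$$\bigl[1+\epsilon(\Psi_+-\Psi_-)/b^q\bigr]^{1-1/q}(1+o(1)),$$

which proves (a).

For small $\delta$, the minima of $g$ lie within $O(\delta)$ of the maxima of $\Psi$, and they are equal by symmetry. Measure $\xi$ from the nearest minimum. Equations (12) and (19) give

$$g_\theta=\epsilon\lambda\xi\,\bigl(\kappa+O(\delta+\lambda|\xi|)\bigr),\qquad c\,(1+\xi^2)\le g/b^q\le C(1+\xi^2). \tag{20}$$

In (b), both $\delta$ and $\lambda$ tend to zero, and integrating Eq. (20) gives the shape. The function in Eq. (17) is integrable for $q>2$, so dominated convergence gives the probability law.

For (c), Eq. (11) shows that the slope cannot reach $s$ before $\nu\ge s/C$. In that range $\lambda\to0$. Equation (20) bounds $|h_\theta|=|g_\theta|/G'(h)$ by $C\nu|\xi|(1+\xi^2)^{1/q-1}$, which decays for large $|\xi|$. For bounded $\xi$ it gives

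$$h_\theta^2=\frac{2\kappa}{q^2}\,\nu^2\,\xi^2(1+\xi^2)^{2/q-2}\,\bigl(1+O(\nu)+o(1)\bigr).$$

The leading term is largest at $\xi^2=q/(q-2)$, where it equals $\alpha_q\kappa\nu^2$. For small $s$, the slope $s$ is thus attained before $\nu=\omega_0$, and Eq. (18) follows.

In (d), the slope bound is Eq. (11). The same equation gives $G(b)\le g\le Cb^q(1+\xi^2)$. The probability of a bounded window is therefore at most a constant divided by

$$\int_{|\xi|<\pi/\lambda}(1+\xi^2)^{1/q-1}\,d\xi .$$

This integral diverges as $\lambda\to0$ when $q\le2$. ∎

For the model of Ref. [4], $q=3$ and $\alpha_3=2^{-5/3}/3$. Growth becomes nonuniform at a distance of order $\epsilon^{1/3}L$ from the wall. It then concentrates on tips of shape $(1+\xi^2)^{1/3}$, which reach a fixed slope at a distance of order $\epsilon L$. Laplacian growth also becomes nonuniform, at a distance of order $\epsilon^{1/2}L$, but it falls under (d).

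The tips need not lie where the seed protrudes most. For example, $\phi=\cos\theta-\frac15\cos2\theta$ has one maximum. For biharmonic growth with $\eta=1$, its selection function has two symmetric maxima once $E_2(h_0)>\frac54E_1(h_0)$. By Eq. (8), this holds for all sufficiently small seeds, so one bump produces two tips.

**Planar geometry.** Both theorems also hold in a channel of period $2\pi$, with $x$ the distance to the wall and $b$ in place of $1-r_\ell/L$. We may prescribe $u_x=-\gamma$ on the wall, provided $\gamma h_0<3$. The factor $e^{qh}$ in Eq. (3) is then absent. The linear calculation, with $\psi=m^{-1}x\sinh mx$ and no factor $e^{-x}$, gives

$$B_0=\frac{6}{h^2}-\frac{2\gamma}{h},\qquad E_m=\frac{3(\sinh^2mh-m^2h^2)}{(mh)^4}.$$

In the Lemma, $U-U^0$ and $Z$ still have zero Dirichlet data on the wall. The proofs are otherwise unchanged.

## 4 Concluding remarks

We have derived a transition from uniform growth to growth at isolated tips directly from the nonlinear biharmonic equations. Its radius is proportional to $L$, as proposed in Ref. [4], but the ratio is not the universal number $e^{-1/2}$. It is given by Eq. (16), and the directions of the tips are the maxima of Eq. (10). Concentration and steepening require $q>2$. Ordinary Laplacian growth lies exactly at this threshold, whereas biharmonic growth lies above it.

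These results concern deterministic fronts with small analytic perturbations, followed up to a small fixed slope. They do not describe later branching or the fractal dimension. Nor do they cover the stochastic lattice model, whose noise is neither small nor analytic. They replace the continuum estimate of Ref. [4], but whether the value near $0.6L$ seen in its simulations persists on larger lattices remains open.
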